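\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\HH}{HH}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\tq}{\widetilde{q}}
\newcommand{\tr}{\triangleright}
\newcommand{\op}{\mathrm{op}}

\begin{document}
\title[The Dixmier-Moeglin equivalence for pointed Hopf algebras]{The Dixmier-Moeglin equivalence for pointed Hopf algebras of adjoint-finite type}
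\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16T05, 16D25; Secondary 16T20, 16P90, 17B37.}

\begin{abstract}
We prove the conjecture of Brown and Stafford on the Dixmier-Moeglin equivalence for every pointed Hopf algebra generated by a polycyclic-by-finite group of grouplikes and finitely many elements that are finite under the adjoint action, possibly twisted. As a consequence, the equivalence holds for all pointed Hopf domains of finite Gelfand-Kirillov dimension with finitely generated abelian group and generic braiding. It also holds for the bosonisations and Drinfeld doubles of all Nichols algebras of diagonal type and finite Gelfand-Kirillov dimension. The argument does not classify any prime ideals, and it includes a new proof of Moeglin's theorem on enveloping algebras.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

\noindent{\bf 1.1.} We work over an uncountable algebraically closed field $k$ of characteristic $0$, such as $\mathbb{C}$. A noetherian $k$-algebra satisfies the \emph{Dixmier-Moeglin equivalence} if its primitive, rational and locally closed prime ideals coincide. Brown and Stafford established this for the Drinfeld double $\cD$ of the Jordan plane by listing all its prime ideals, and were led to the following conjecture \cite[Conjecture~5.5]{BS}.

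\begin{conjecture}\label{conj}
For an affine noetherian pointed Hopf algebra $H$, these conditions are equivalent:
\begin{enumerate}
\item $\GKdim H<\infty$;
\item $H$ satisfies the Dixmier-Moeglin equivalence;
\item the group $G(H)$ of grouplike elements is nilpotent-by-finite.
\end{enumerate}
\end{conjecture}

The implication $(1)\Rightarrow(2)$ is Question~H of Brown and Gilmartin \cite{BGi}, and is the pointed case of a conjecture of Bell and Leung \cite{BL}. We prove Conjecture~\ref{conj} under one finiteness condition on the adjoint action, and then verify that condition for several of the main families of pointed Hopf algebras. The results are stated in \S1.2. Their background, the method and its limits are discussed in \S\S1.3--1.5.

\medskip
\noindent{\bf 1.2. Results.} Let $\gamma$ be a Hopf algebra automorphism of $H$. Call $a\in H$ \emph{$\gamma$-finite} if the elements $h_1\,a\,\gamma(S(h_2))$, for $h\in H$, span a finite dimensional space. When $\gamma$ is the identity we say that $a$ is \emph{ad-finite}.

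\begin{definition}\label{aft}
A pointed Hopf algebra $H$ is of \emph{adjoint-finite type} if there is a finitely generated abelian group $\Gamma$ of Hopf automorphisms of $H$, acting locally finitely and fixing $G(H)$ pointwise, with the following property: $H$ is generated by $G(H)$ and finitely many elements, each of which is $\gamma$-finite for some $\gamma\in\Gamma$.
\end{definition}

\begin{theorem}\label{main1}
Let $H$ be a pointed Hopf algebra of adjoint-finite type with $G(H)$ polycyclic-by-finite. Then $H$ is noetherian, and conditions \textup{(1)}, \textup{(2)} and \textup{(3)} of Conjecture~\ref{conj} are equivalent for $H$.
\end{theorem}

Recall that a finite dimensional braided vector space is \emph{generic} if it is of diagonal type and no diagonal entry $q_{ii}$ of its matrix is a root of unity.

\begin{theorem}\label{main2}
The following Hopf algebras are of adjoint-finite type, and hence satisfy the Dixmier-Moeglin equivalence.
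\begin{itemize}
\item[(i)] Every pointed Hopf domain $H$ of finite GK dimension such that $G(H)$ is finitely generated abelian and the infinitesimal braiding is generic.
\item[(ii)] For $G$ finitely generated abelian and $\cB(V)$ any Nichols algebra of diagonal type over $G$ of finite GK dimension: the bosonisation $\cB(V)\#kG$, the Drinfeld doubles of $\cB(V)$, and their Hopf subalgebras generated by the grouplikes and a subset of the standard generators.
\item[(iii)] The double $\cD$ of the Jordan plane.
\end{itemize}
\end{theorem}

Theorem~\ref{main1} is proved in Section~\ref{DM}, and its main step is Theorem~\ref{trace}. Theorem~\ref{main2} is proved in Section~\ref{examples}, where the doubles in (ii) are defined.

\medskip
\noindent{\bf 1.3. Earlier work.} The equivalence is due to Dixmier and Moeglin for enveloping algebras \cite{Moe}, and to Bell and Leung for cocommutative Hopf algebras of finite GK dimension \cite{BL}. Bell, Le\'on S\'anchez and Moosa proved it for Hopf Ore extensions of commutative Hopf domains \cite{BSM}. Bell, Brown and Stafford proved Conjecture~\ref{conj} for $U(\mathfrak t)\#kG$ with $\dim\mathfrak t<\infty$ and $G$ polycyclic-by-finite \cite{BBS}; see \cite{AHV} for a recent discussion of the conjecture.

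In $U(\mathfrak t)\#kG$ the elements of $\mathfrak t$ are ad-finite, so Theorem~\ref{main1} contains the results of \cite{Moe} and \cite{BL} over our field, as well as that of \cite{BBS}. Of these we use only the group algebra case of \cite{BBS}, and only for $(2)\Rightarrow(3)$. Definition~\ref{aft} is modelled on the discovery of Joseph and Letzter \cite{JL} that $U_q(\mathfrak g)$ is generated by its grouplike and ad-finite elements. The algebras in Theorem~\ref{main2}(i) were classified in \cite{AS,AA}. They include the multiparameter quantum groups and their parabolic subalgebras.

\medskip
\noindent{\bf 1.4. Traces.} To each rational prime $P$ we attach a cyclic module $N_P$ over one fixed noetherian algebra. It is a Hopf algebra version of the Harish-Chandra system of Hotta and Kashiwara \cite{HK}. We show that a suitable submodule of $N_P$ has GK dimension $n$, where $n$ does not depend on $P$. If $P$ were not locally closed, the primitive ideals above $P$ would give this submodule infinitely many subquotients of dimension $n$, which is impossible.

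The use of traces to count representations goes back to Etingof and Schedler \cite{ES}. The estimate of dimensions rests on a bigraded form of Gabber's purity theorem, which we deduce from the duality theory of Yekutieli and Zhang \cite{YZ}.

\medskip
\noindent{\bf 1.5. What remains open.} We do not prove Conjecture~\ref{conj} in full. That would require knowing, among other things, which group algebras and enveloping algebras are noetherian \cite{BBS}. For $(1)\Rightarrow(2)$, the remaining cases are the Hopf algebras not of adjoint-finite type; see Question~\ref{question}.

\medskip
\noindent{\bf Notation.} Tensor products are over $k$ unless otherwise marked. We write $\Delta(h)=h_1\otimes h_2$, and $S$ for the antipode, which is bijective for pointed $H$. The Goldie quotient ring of $R$ is $Q(R)$. For a bimodule $X$ over an algebra $A$, $\HH_0(A,X)$ is $X$ modulo the span of the elements $ax-xa$. A nonzero module is \emph{pure} if all its nonzero submodules have the same GK dimension. The characteristic of $k$ matters only in Section~\ref{examples}.

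\section{Preliminaries}\label{prelim}

\subsection{Definitions and notation}
A prime $P$ of a noetherian algebra $R$ is \emph{rational} if $Q(R/P)$ has centre $k$. It is \emph{locally closed} if it is not the intersection of the primes strictly containing it. If $R$ is affine then, as $k$ is uncountable, every prime is an intersection of primitive ideals, locally closed primes are primitive, and primitive ideals are rational \cite[Corollary~9.1.8]{MR}, \cite[Lemma~II.7.15]{BG}. Thus the equivalence amounts to the assertion that rational primes are locally closed.

The adjoint action of a Hopf algebra $H$ is $h\cdot a=h_1aS(h_2)$. It satisfies
\begin{equation}\label{YD}
ha=(h_1\cdot a)h_2,\qquad \Delta(h\cdot a)=h_1a_1S(h_3)\otimes h_2\cdot a_2 .
\end{equation}
\emph{Until the end of \S\ref{untwisted} we assume that $H$ is pointed, that $G=G(H)$ is polycyclic-by-finite, and that $H$ is generated by $G$ and finitely many ad-finite elements.}

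\subsection{Initial results}
The second formula in \eqref{YD} gives
$$a_1\otimes h\cdot a_2=S(h_1)(h_2\cdot a)_1h_3\otimes(h_2\cdot a)_2 .$$
Hence the left coideal generated by an ad-stable subspace is ad-stable; compare \cite{KLNY}. We may therefore fix a finite dimensional subspace $W$ containing $1$ and the given ad-finite generators, with
$$H\cdot W\subseteq W,\qquad \Delta(W)\subseteq H\otimes W .$$
Put $F=\bigcup_lW^l$. Each $W^l$ is an ad-stable left coideal, and $H=\sum_{g\in G}Fg$.

Since $H$ is pointed, $W$ has a basis $\{w_j\}$ with $\Delta(w_j)=\sum_{i\le j}h_{ji}\otimes w_i$ and $g_j:=h_{jj}\in G$. Define $t_{ij}\in H^*$ by $h\cdot w_j=\sum_it_{ij}(h)w_i$. Let $\cO_1$ be the span of the $t_{ij}$; it contains the identity $\varepsilon$ of $H^*$ because $1\in W$. Set
$$\cO_m=\cO_1^m,\qquad \cO=\bigcup_m\cO_m\subseteq H^\circ,\qquad n=\GKdim\cO .$$
Each $\cO_m$ is stable under left and right translation by $H$.

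\begin{lemma}\label{relations}
For $b\in W$ and $f\in\cO_1$,
\begin{align}
w_jb&=(g_j\cdot b)w_j+\sum_{i<j}(h_{ji}\cdot b)w_i,\label{relF}\\
\sum_{p\le j}f(-\,h_{jp})\,t_{ip}&=\sum_{p\ge i}t_{pj}\,f(h_{pi}\,-).\label{relO}
\end{align}
\end{lemma}

\begin{proof}
The first relation is a case of \eqref{YD}. Also by \eqref{YD}, the map $c(a\otimes v)=a_1\cdot v\otimes a_2$ on $W\otimes W$ is $H$-linear. Apply $\psi\otimes w_i^*$ to $h\cdot c(w_j\otimes v)=c(h\cdot(w_j\otimes v))$. This gives \eqref{relO} for $f(h)=\psi(h\cdot v)$, and such functions span $\cO_1$.
\end{proof}

Thus, at the level of quadratic relations, $w_j$ is normal modulo the preceding $w_i$. The same holds for the $t_{ij}$ when they are ordered by increasing $j-i$. This is the familiar mechanism by which $\cO_q(G)$ is shown to be noetherian \cite[Chapter~I.8]{BG}.

\section{Ring-theoretic preparations}\label{prep}

\subsection{Hilbert polynomials}\label{hilbert}
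Call a connected $\NN^2$-graded algebra $\cR$ \emph{polynormal} if it has generators $z_1,\dots,z_r$, each of degree $(1,0)$ or $(0,1)$ and each normal modulo its predecessors. Such an algebra is noetherian \cite[Lemma~8.2]{ATV}.

Let $M$ be a finitely generated bigraded $\cR$-module. The kernel and cokernel of $z_1$ on $M$ are $\cR/(z_1)$-modules. By induction on $r$, the Hilbert series of $M$ is therefore a Laurent polynomial divided by powers of $1-s$ and $1-t$. So $\dim M_{m,l}$ and
$$P_M(m,l)=\sum_{i\le m,\ j\le l}\dim M_{i,j}$$
are polynomial for $m,l\gg0$. The total degree of $P_M$ is $\GKdim M$. Write $\lambda(M)$ for its degree in $l$, with $\lambda(0)=-\infty$. Each $\bigoplus_{i\le m}M_{i,*}$ is finitely generated over the subalgebra $\cR_{0,*}$, so $\lambda(M)$ is the largest GK dimension of a finitely generated $\cR_{0,*}$-submodule of $M$. In particular $\lambda$ is monotone under embeddings of modules, whether or not they respect the bigrading.

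Now let $B$ be an algebra generated by finite dimensional subspaces $U_1,U_2$ containing $1$, with $U_1U_2=U_2U_1$. We call $(B;U_1,U_2)$ \emph{polynormal} if its Rees algebra $\bigoplus U_1^mU_2^ls^mt^l$ is. In that case $B$ is noetherian. If a finite dimensional space $M_0$ generates a $B$-module $M$, then
$$p_M(m,l)=\dim U_1^mU_2^lM_0$$
is a polynomial for $m,l\gg0$, of total degree $\GKdim M$. On modules of dimension at most $d$, the degree $d$ part of $p_M$ is independent of $M_0$ and is additive on short exact sequences. This is because induced filtrations have finitely generated Rees modules. Its value at $(1,1)$ lies in $\frac1{d!}\NN$, and is nonzero exactly when $\GKdim M=d$. Hence GK dimension is exact, and
\begin{equation}\label{partitive}
\begin{gathered}
\text{a finitely generated $B$-module of dimension at most $d$ has no infinite}\\
\text{descending chain of submodules with factors of dimension $d$.}
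\end{gathered}
\end{equation}

By Lemma~\ref{relations}, the following are polynormal: $(F;k,W)$, $(\cO;\cO_1,k)$, $(F\otimes F^\op;k,W\otimes1+1\otimes W)$ and
$$\Pi=(\cO^\op\otimes F\otimes F^\op;\ \cO_1,\ W\otimes1+1\otimes W).$$
In particular $F$ is noetherian, and $n$ and $\GKdim F$ are finite. As $H$ is a factor of the skew group ring $F\rtimes G$, it too is noetherian \cite[Theorem~1.5.12]{MR}.

\subsection{Homological properties}
Let $\cR$ be a polynormal graded algebra and $M$ a finitely generated bigraded $\cR$-module. Let $\sD_iM$ be the graded dual of the local cohomology $H^i_{\mathfrak m}(M)$, where $\mathfrak m$ is the augmentation ideal. This is a bigraded module on the opposite side, and the $\sD_i$ take short exact sequences to long exact sequences.

Graded by total degree, $\cR$ has enough normal elements. By \cite[Theorems~5.13 and~5.14]{YZ} it therefore has a graded Auslander balanced dualizing complex $\omega$, whose canonical dimension is GK dimension. Local duality \cite{VdB} identifies $\sD_iM$ with $\mathrm{Ext}^{-i}_\cR(M,\omega)$. We use the following consequences.
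\begin{itemize}
\item[(D1)] $\sD_iM$ is finitely generated of GK dimension at most $i$, and is zero for $i>\GKdim M$.
\item[(D2)] If $M$ is pure of dimension $d$, then $M$ embeds in $\sD_d\sD_dM$. This comes from the double Ext spectral sequence \cite[\S\S1--2]{YZ}.
\item[(D3)] $\sD_iM$ may be computed over any graded factor ring of $\cR$ over which $M$ is a module \cite[Lemma~8.2]{AZ}.
\end{itemize}
When $\GKdim M\le d$, let $\beta_d(M)$ be the degree in $l$ of the degree $d$ part of $P_M$. It is $-\infty$ if that part is zero.

\begin{lemma}\label{dual}
If $\GKdim M\le d$, then $\lambda(\sD_dM)\le\beta_d(M)$.
\end{lemma}

\begin{proof}
We use induction on $d$. The claim is clear if $M$ is finite dimensional, and so when $d=0$.

On modules of dimension at most $d$ the functor $\sD_d$ is left exact, by (D1). The degree $d$ part of $P_M$ is additive and takes nonnegative values on the positive quadrant. So $\beta_d$ of an extension is the larger of the values on the two ends, and it suffices to treat the factors of a finite filtration of $M$. Filtering successively by the kernels of the powers of $z_1,z_2,\dots$, we may assume that $M\ne0$ is killed by $z_1,\dots,z_{i-1}$ and that $z=z_i$ acts injectively.

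In $\cR/\mathrm{Ann}\,M$ the element $z$ is normal, and left multiplication by $z$ is injective. Comparing dimensions of graded pieces, so is right multiplication. Thus $zM$ is the twist of $M$ by a bigraded automorphism of this ring, shifted by $\deg z$. Put $M'=M/zM$, which has dimension less than $d$. By (D1), (D3) and the exact sequence
$$0\to\sD_dM\to\sD_d(zM)\to\sD_{d-1}M',$$
we have $\dim(\sD_dM)_{\alpha+\deg z}-\dim(\sD_dM)_\alpha\le\dim(\sD_{d-1}M')_\alpha$ for every $\alpha\in\ZZ^2$. Since $\sD_dM$ is bounded below in both degrees,
$$\dim(\sD_dM)_\alpha\le\sum_{j\ge1}\dim(\sD_{d-1}M')_{\alpha-j\deg z}.$$
Write $\deg z=(1-\epsilon,\epsilon)$. The last inequality gives $\lambda(\sD_dM)\le\lambda(\sD_{d-1}M')+\epsilon$.

The degree $d-1$ part of $P_{M'}$ is the derivative of the degree $d$ part of $P_M$, with respect to $m$ if $\epsilon=0$ and with respect to $l$ if $\epsilon=1$. Hence $\beta_{d-1}(M')\le\beta_d(M)-\epsilon$. Now apply the inductive hypothesis to $M'$.
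\end{proof}

\subsection{Key lemma}
The next result replaces the formula which computes the dimension of an irreducible variety from the image and the generic fibre of a map.

\begin{lemma}\label{key}
Let $(B;U_1,U_2)$ be polynormal and let $M$ be a finitely generated pure $B$-module of GK dimension $d$. If $p_M$ has degree $\lambda$ in $l$, then the coefficient of $l^\lambda$ in $p_M$ has degree exactly $d-\lambda$ in $m$.
\end{lemma}

\begin{proof}
Let $\widetilde M=\bigoplus U_1^mU_2^lM_0$ be the Rees module. Taking differences of $P_{\widetilde M}$ in both variables gives $p_M$, and $P_{\widetilde M}\le(m+1)(l+1)p_M$. So $\GKdim\widetilde M=d+2$ and $\lambda(\widetilde M)=\lambda+1$.

A nonzero bihomogeneous element of $\widetilde M$ generates a shift of the Rees module of a nonzero submodule of $M$, which has dimension $d+2$. Passing to leading components, we see that $\widetilde M$ is pure. Write $\sD=\sD_{d+2}$ and $\beta=\beta_{d+2}$. By (D1), (D2) and two applications of Lemma~\ref{dual},
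$$\lambda(\widetilde M)\le\lambda(\sD\sD\widetilde M)\le\beta(\sD\widetilde M)\le\lambda(\sD\widetilde M)\le\beta(\widetilde M)\le\lambda(\widetilde M).$$
Thus $m^{d+1-\lambda}l^{\lambda+1}$ occurs in $P_{\widetilde M}$, and so $m^{d-\lambda}l^\lambda$ occurs in $p_M$.
\end{proof}

\subsection{Ore localisations}\label{local}
Fix a rational prime $P$ of $H$, and set
$$\overline H=H/P,\qquad A=F/(P\cap F),\qquad \delta=\GKdim A .$$
Let $A_l$ be the image of $W^l$ in $A$, and let $\cC$ be the set of regular elements of $A$.

\begin{lemma}\label{K}
The ring $A$ is $G$-prime, and so semiprime. Its quotient ring $K$ is an ad-stable subring of $Q(\overline H)$. The simple factors of $K$ are permuted transitively by $G$, and $K^H=k$.
\end{lemma}

\begin{proof}
If $I$ is a $G$-stable ideal of $A$, then $I\overline H$ is an ideal of the prime ring $\overline H=\sum Ag$. So $A$ is $G$-prime. Being noetherian, it is semiprime and its minimal primes form one $G$-orbit.

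As $\cC$ is a $G$-stable Ore set in $A$, it is an Ore set in $\overline H$. The $\cC$-torsion ideal of $\overline H$ contains no regular element, so is zero. Hence $K\subseteq Q(\overline H)$.

By the Taft-Wilson theorem, each term $H_{(i)}$ of the coradical filtration with $i>0$ is spanned modulo $H_{(i-1)}$ by elements $h$ with
$$\Delta(h)\in g\otimes h+h\otimes g'+H_{(i-1)}\otimes H_{(i-1)},\qquad g,g'\in G .$$
Expanding $h\cdot(cc^{-1})$ shows, by induction on $i$, that $h\cdot c^{-1}\in K$ for $c\in\cC$. So $K$ is ad-stable. Finally, ad-invariant elements of $Q(\overline H)$ are central by \eqref{YD}.
\end{proof}

The following lemma adapts a classical argument for nilpotent group algebras \cite{Za}.

\begin{lemma}\label{meets}
If $G$ is nilpotent-by-finite, every nonzero ideal of $\overline H$ meets $\cC$.
\end{lemma}

\begin{proof}
We must show that $E=\overline H\cC^{-1}=\sum_{g\in G}Kg$ is simple. Let $G^0$ be a nilpotent normal subgroup of finite index, and put $E^0=\sum_{g\in G^0}Kg$. As in Lemma~\ref{K}, the noetherian ring $E^0$ is $G$-prime, and its regular elements form an Ore set of regular elements of $E$. The resulting localisation of $E$ is prime, and finitely generated over $Q(E^0)$, so it is simple artinian. Thus each nonzero ideal of $E$ meets $E^0$ in a nonzero $G$-stable ideal. It therefore suffices to prove that $E^0/\mathfrak n$ is simple for each minimal prime $\mathfrak n$, since $E^0$ is then $G$-simple.

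The finite group $G/G^0$ acts on the centre of $Q(E^0)$ with fixed ring $k$. That centre is therefore a product of copies of $k$, and so $E^0/\mathfrak n$ has centre $k$. Choose a central series $1=G_0\subseteq G_1\subseteq\cdots$ of $G^0$ with cyclic factors, and let $E_i$ be the image of $\sum_{g\in G_i}Kg$ in $E^0/\mathfrak n$. We show by induction that $E_i$ is $G^0$-simple. This holds for $E_0$, which is semisimple and $G^0$-prime.

Let $G_i=\langle G_{i-1},t\rangle$, and let $I$ be a nonzero $G^0$-stable ideal of $E_i$. Put $B_r=\sum_{j=0}^rE_{i-1}t^j$ and $B_{-1}=0$. Choose $r$ minimal with $I\cap B_r\ne0$, so that $I\cap B_{r-1}t=0$. The coefficients $b_0$ of expressions $\sum_{j=0}^rb_jt^j$ lying in $I$ form a nonzero $G^0$-stable ideal of $E_{i-1}$. So $I$ contains some $z\in1+B_{r-1}t$. Here $z\neq0$, since otherwise $B_r=B_{r-1}t$. For $b\in E_0$ and $g\in G^0$, both $bz-zb$ and $gzg^{-1}-z$ lie in $I\cap B_{r-1}t=0$. Hence $z$ is a nonzero scalar, and $I=E_i$.
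\end{proof}

We shall measure modules by multiplicity. Let $M$ be a left $F$-module whose finitely generated submodules have dimension at most $\delta$. Put
$$e(M)=\sup_{M_0}\ \lim_{l\to\infty}\ \delta!\,l^{-\delta}\dim W^lM_0,$$
where $M_0$ runs over the finite dimensional subspaces of $M$. Use the same symbol for right modules. Define $e_2$ likewise for $F\otimes F^\op$-modules, with $2\delta$ in place of $\delta$. These functions are additive by \S\ref{hilbert}, and they have the following properties.
\begin{itemize}
\item[(M1)] A $\cC$-torsion $A$-module has $e=0$, since $e(Ac)=e(A)$ for $c\in\cC$. Similarly, an $A$-bimodule has $e_2=0$ if each of its elements $x$ satisfies $cxc'=0$ for some $c,c'\in\cC$.
\item[(M2)] If $K$ has length $\ell$, every simple $K$-module has $e=e(A)/\ell>0$. Indeed $e(K)=e(A)$ by (M1), while $G$ preserves $W$ and is transitive on the simple factors of $K$.
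\item[(M3)] $e_2(L\otimes Y)=e(L)e(Y)$ for a left $K$-module $L$ and a right $K$-module $Y$ of finite length.
\item[(M4)] Let $V$ be a finite dimensional $H$-module and $M$ a left $A$-module, and let $a\in F$ act on $V\otimes M$ as $a_1\otimes a_2$. Then $W^l(V\otimes M_0)\subseteq V\otimes W^lM_0$. In particular $e(V\otimes M)=0$ if $M$ is $\cC$-torsion.
\end{itemize}

\section{The trace module}\label{tracesec}

\subsection{Construction}
View $\cO\otimes F$ as an algebra of functions from $H$ to $F$ under convolution. For $a\in F$, let $\rho(a)$ be the function $x\mapsto x\cdot a$. Then $\rho\colon F\to\cO\otimes F$ is an algebra homomorphism, and $\rho(W^l)\subseteq\cO_l\otimes W^l$.

Let $H$ act on $\cO$ by $(h\tr f)(x)=f(S^{-1}(h)x)$, so that $h\tr(ff')=(h_2\tr f)(h_1\tr f')$. Let it act on $\cO\otimes F$ by
$$h\cdot(f\otimes b)=(h_1\tr f)\otimes(h_2\cdot b).$$
Equivalently, $(h\cdot\varphi)(x)=h_2\cdot\varphi(S^{-1}(h_1)x)$. These formulae give
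\begin{equation}\label{equiv}
\begin{aligned}
h\cdot(\rho(a)\varphi)&=\rho(a)(h\cdot\varphi),\\
h\cdot(\varphi\,(f\otimes b))&=(h_2\cdot\varphi)\big((h_1\tr f)\otimes(h_3\cdot b)\big).
\end{aligned}
\end{equation}
Make $\cO\otimes F$ into an $F$-bimodule by $a\varphi b=\rho(a)\,\varphi\,(1\otimes b)$. Two families of operators commute with this structure. One consists of the right multiplications $R_f$ by $f\otimes1$, for $f\in\cO$. The other is the left action $\theta$ of $F$ given by
$$\theta(a)(f\otimes b)=(a_1\tr f)\otimes a_2b,\qquad\text{that is,}\qquad\theta(a)\varphi=(a_1\cdot\varphi)a_2 .$$
That $\theta$ commutes with the bimodule structure follows from \eqref{YD} and \eqref{equiv}.

Let $\Lambda$ be the algebra generated by these operators. We have $\theta(a)R_f=R_{a_1\tr f}\,\theta(a_2)$, and for $a=w_j$ this relation has the same triangular form as \eqref{relF}. Together with Lemma~\ref{relations}, this shows that $(\Lambda;R(\cO_1),\theta(W))$ is polynormal. The normalising sequence consists of the $\theta(w_j)$ followed by the $R_{t_{ij}}$.

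For a rational prime $P$, keep the notation of \S\ref{local}. All the above structures pass to $T=\cO\otimes A$, and except for the algebra structure we shall also use them on $\cO\otimes K$. The \emph{trace module} of $P$ is the cyclic $\Lambda$-module
$$N=N_P=\HH_0(A,T).$$
For a left ideal $J$ of $A$, write $N[J]$ for the image of $\cO\otimes J$ in $N$. This is the $\Lambda$-submodule generated by $1\otimes J$. We also put
$$T_m=\rho(A)(\cO_m\otimes A),\qquad N_m=\text{the image of $\cO_m\otimes A$ in $N$}.$$
For subquotients of $N$, the multiplicity $e$ is always taken with respect to $\theta$.

\subsection{Equivariant modules}
An \emph{equivariant module} is a right $K$-module $Y$ with an $H$-action such that $h\cdot(yb)=(h_1\cdot y)(h_2\cdot b)$. An example is $\cO\otimes K$. Every equivariant module has a left $F$-action $\theta(a)y=(a_1\cdot y)a_2$. It commutes with $K$ and with all morphisms.

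\begin{lemma}\label{simple}
Let $Y$ be a simple subquotient of the equivariant module $\cO_m\otimes K$.
\begin{itemize}
\item[(i)] $\End(Y)=k$.
\item[(ii)] The multiplicity of $Y$ under $\theta$ equals its multiplicity $e(Y)$ as a right $A$-module.
\item[(iii)] For a left $K$-module $L$ of finite length, $Y\otimes_KL$ has multiplicity $e(Y)e(L)/e(A)$ under $\theta$.
\end{itemize}
\end{lemma}

\begin{proof}
The action of $H$ on $\cO_m\otimes A$ is locally finite, and this subspace generates every $K$-submodule of $\cO_m\otimes K$ by intersection. So $Y=VK$ for some finite dimensional $H$-submodule $V$.

(i) An $H$-stable right ideal $I$ of $K$ satisfies $AI\subseteq I$, by \eqref{YD}. As $I$ has finite length, $cI=I$ for $c\in\cC$, so $I$ is a $G$-stable ideal. By Lemma~\ref{K}, $K$ is therefore a simple equivariant module, with endomorphism ring $K^H=k$. Hence $Z^H=\Hom(K,Z)$ is finite dimensional for each equivariant module $Z$ of finite length. Now $\End(Y)$ embeds in $\Hom_H(V,Y)\cong(V'\otimes Y)^H$, where $V'$ is the appropriate dual of $V$. So $\End(Y)$ is a finite dimensional division algebra, and equals $k$.

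(ii) The formulae $\theta(a)y=(a_1\cdot y)a_2$ and $ya=\theta(a_2)(S^{-1}(a_1)\cdot y)$ show that $\theta(W^l)V=VA_l$. So the two multiplicities of $VA$ agree. Both multiplicities of $Y/VA$ vanish, by (M1) and (M4), because it is a factor of $V\otimes(K/A)$.

(iii) We may take $L=K\epsilon$ for a primitive idempotent $\epsilon$, so that $Y\otimes_KL=Y\epsilon$. The multiplicity of $Y\epsilon$ depends only on the simple factor of $K$ containing $\epsilon$. It is unchanged when $\epsilon$ is replaced by $g\cdot\epsilon$, since $g\cdot(\theta(a)y)=\theta(g\cdot a)(g\cdot y)$. So it equals $e(Y)/\ell$ by (ii), and (M2) completes the proof.
\end{proof}

\subsection{Generic ranks}
The next proposition is the analogue of the orbit-stabiliser formula.

\begin{proposition}\label{rank}
Put $r(m)=e_2(T_m)$.
\begin{itemize}
\item[(i)] $e(N_m)=r(m)/e(A)$ for all $m$.
\item[(ii)] For $m\gg0$, $r(m)$ is a nonzero polynomial of degree $n-\delta$.
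\end{itemize}
\end{proposition}

\begin{proof}
Put $X=K\otimes_AT\otimes_AK=K\otimes_A(\cO\otimes K)$ and $X_m=K\otimes_AT_m\otimes_AK$. By \eqref{equiv}, $X$ is an equivariant module, with $H$ acting on the factor $\cO\otimes K$. The left action of $K$ is by endomorphisms of this equivariant module.

Refine the chain $\{\cO_m\otimes K\}$ to a chain $0=Z_0\subset Z_1\subset\cdots$ of equivariant modules with simple factors $Y_i=Z_i/Z_{i-1}$. Let $X^i$ be the image of $K\otimes Z_i$ in $X$. Each $X_m$ is one of the $X^i$, say $X^{i(m)}$.

By Lemma~\ref{simple}(i), every equivariant submodule of $K\otimes Y_i$ has the form $I\otimes Y_i$ for a subspace $I$ of $K$. If it is stable under the left action of $K$, then $I$ is a left ideal. Consequently
\begin{equation}\label{layers}
X^i/X^{i-1}\cong L_i\otimes Y_i
\end{equation}
for a cyclic left $K$-module $L_i$. The same argument applies to the induced filtration on any factor of $X$ by an $H$-stable $K$-subbimodule.

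(i) By (M1), the kernel and cokernel of $T_m\to X_m$ have $e_2=0$. So, by (M3),
$$r(m)=\sum_{i\le i(m)}e(L_i)e(Y_i).$$
Since $K$ is semisimple, the factors \eqref{layers} are projective $K$-bimodules. Therefore $\HH_0(K,X_m)$ embeds in $\HH_0(K,X)$, and has a $\theta$-stable filtration with factors $Y_i\otimes_KL_i$ for $i\le i(m)$. By Lemma~\ref{simple}(iii), its multiplicity is $r(m)/e(A)$.

Now $\HH_0(K,X)=\HH_0(A,\cO\otimes K)$, and under this identification $\HH_0(K,X_m)$ is the image of $\cO_m\otimes K$. The kernel of $N\to\HH_0(A,\cO\otimes K)$ is a factor of $\HH_1(A,\cO\otimes(K/A))$. As a $\theta$-module, this is a subquotient of a direct sum of copies of $\cO\otimes(K/A)$, so it has $e=0$ by (M4). The cokernel of $N_m\to\HH_0(K,X_m)$ is a factor of $\cO_m\otimes(K/A)$, so it also has $e=0$. This proves (i).

(ii) The bimodule structure and the operators $R_f$ make $T$ a cyclic module over the polynormal algebra $\Pi$ of \S\ref{hilbert}. The $(m,m)$ term of its filtration lies between $\cO_m\otimes A_m$ and $\cO_{2m}\otimes A_m$, so $\GKdim T=n+\delta$. The polynomial $p_T$ has degree at most $2\delta$ in $l$, and the coefficient of $l^{2\delta}$ is $r(m)/(2\delta)!$. Thus $r(m)$ is eventually a polynomial of degree at most $n-\delta$.

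For the reverse inequality, let $T'$ be the largest $\Pi$-submodule of $T$ of dimension less than $n+\delta$. Then $T/T'$ is pure of dimension $n+\delta$. By Lemma~\ref{key} it suffices to show that $p_{T/T'}$ has degree $2\delta$ in $l$, since the coefficient of $l^{2\delta}$ in $p_{T/T'}$ is at most that in $p_T$.

First, $T'$ is $H$-stable. Indeed, \eqref{equiv} gives
$$\rho(a)(h\cdot\varphi)(f\otimes b)=h_2\cdot\Big(\rho(a)\,\varphi\,\big((S^{-1}(h_1)\tr f)\otimes(S(h_3)\cdot b)\big)\Big).$$
As $h$ lies in a finite dimensional subcoalgebra, $\Pi(h\cdot\varphi)$ grows no faster than $\Pi\varphi$.

So $X'=K\otimes_AT'\otimes_AK$ is an $H$-stable subbimodule of $X$, and $X/X'$ has a filtration as in \eqref{layers}. If $X'\ne X$, some factor is nonzero. Then, by (M1)--(M3), the image of some $T_m$ in $T/T'$ has $e_2>0$, as required.

Suppose instead that $X'=X$. Then $T'$ contains $z=\rho(c)(1\otimes c')$ for some $c,c'\in\cC$. The map
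$$A\otimes H^\circ\to H^\circ\otimes A,\qquad a\otimes f\mapsto\rho(a)(f\otimes1),$$
is bijective, because $\rho$ is a coaction and $H^\circ$ has an antipode. It carries left multiplication by $c$ to left multiplication by $\rho(c)$, which is therefore injective. So left multiplication by $z$ is injective on $T$. Hence the spaces $z(\cO_m\otimes A_m)\subseteq\Pi z$ have growth of degree $n+\delta$, contradicting $z\in T'$.
\end{proof}

\subsection{The dimension of the trace module}

\begin{theorem}\label{trace}
Let $P$ be a rational prime of $H$.
\begin{itemize}
\item[(i)] $\GKdim N_P[J]\ge n$ for every nonzero $G$-stable ideal $J$ of $A$.
\item[(ii)] $\GKdim N_P[J]\le n$ for some nonzero $G$-stable ideal $J$ of $A$.
\end{itemize}
\end{theorem}

\begin{proof}
(i) As $A$ is $G$-prime, $J$ meets $\cC$. By (M4), the image of $\cO_m\otimes J$ in $N$ has the same multiplicity as $N_m$. By Proposition~\ref{rank}, the coefficient of $l^\delta$ in $p_{N[J]}$ therefore has degree $n-\delta$. So $p_{N[J]}$ has total degree at least $n$.

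(ii) Let $N'$ be the largest submodule of $N$ of dimension at most $n$. Filtering by dimension, $N/N'$ has a finite filtration with pure factors $M$, each of some dimension $d>n$.

For such an $M$, there is an $m_0$ such that $\theta(F)R(\cO_m)M_0$ is a subquotient of $N_{m+m_0}$ for all $m$. By Proposition~\ref{rank}, $p_M$ has degree at most $\delta$ in $l$, and the coefficient of $l^\delta$ is $O(m^{n-\delta})$. If this coefficient were nonzero, it would have degree $d-\delta>n-\delta$ by Lemma~\ref{key}. So it is zero, and $e(M)=0$. It follows that $e(N/N')=0$.

Let $J$ be the set of $a\in A$ such that $1\otimes a$ maps into $N'$. This is a left ideal with $N[J]\subseteq N'$. It is nonzero, because $A/J$ embeds in $N/N'$ while $e(A)>0$. It is also a right ideal, because in $N$ we have
$$1\otimes ab\equiv\rho(b)(1\otimes a)\in\Lambda(1\otimes a).$$
Finally, each $g\in G$ defines an algebra automorphism $f\otimes b\mapsto f(g^{-1}-g)\otimes g\cdot b$ of $T$. It sends $\rho(a)$ to $\rho(g\cdot a)$, so it acts on $N$. It conjugates $\theta(a)$ to $\theta(g\cdot a)$ and normalises $R(\cO_1)$, so it preserves $N'$. Hence $J$ is $G$-stable.
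\end{proof}

\section{Prime ideals and the Dixmier-Moeglin equivalence}\label{DM}

\subsection{The untwisted case}\label{untwisted}

\begin{theorem}\label{untw}
Let $H$ be a pointed Hopf algebra with $G=G(H)$ finitely generated and nilpotent-by-finite. Suppose that $H$ is generated by $G$ and finitely many ad-finite elements. Then $H$ has finite GK dimension and satisfies the Dixmier-Moeglin equivalence.
\end{theorem}

\begin{proof}
Let $\Omega$ be a finite symmetric generating set of $G$ containing $1$. Then $(W+k\Omega)^l\subseteq W^l\Omega^l$, so $\GKdim H<\infty$.

Suppose that a rational prime $P$ is not locally closed. Then $P$ is the intersection of the primitive ideals strictly containing it. Choose $J_0\subseteq A$ as in Theorem~\ref{trace}(ii). Given a nonzero $G$-stable ideal $J_{i-1}$ of $A$, choose a primitive ideal $Q_i\supsetneq P$ with $J_{i-1}\not\subseteq Q_i/P$, and put
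$$J_i=J_{i-1}\cap(Q_i/P).$$
By Lemma~\ref{meets}, $A\cap(Q_i/P)\ne0$. As $A$ is $G$-prime, $J_i$ is again a nonzero $G$-stable ideal.

Each $Q_i$ is rational, so Theorem~\ref{trace} applies to it, with the same $\Lambda$ and the same $n$. The natural surjection of $\Lambda$-modules $N_P\to N_{Q_i}$ kills $N_P[J_i]$. It maps $N_P[J_{i-1}]$ onto $N_{Q_i}[\overline J_{i-1}]$, where $\overline J_{i-1}$ is the nonzero image of $J_{i-1}$ in $F/(Q_i\cap F)$. By Theorem~\ref{trace}(i),
$$\GKdim\big(N_P[J_{i-1}]/N_P[J_i]\big)\ge n\qquad\text{for all }i\ge1 .$$
Since $\GKdim N_P[J_0]\le n$, this contradicts \eqref{partitive}.
\end{proof}

\subsection{Proof of Theorem~\ref{main1}}
Let $H$ and $\Gamma$ be as in Definition~\ref{aft}, with $G=G(H)$ polycyclic-by-finite. We may replace $\Gamma$ by a free abelian group mapping onto it. The smash product $H'=H\rtimes\Gamma$ is a pointed Hopf algebra with group $G\times\Gamma$. If $a\in H$ is $\gamma$-finite, then $a\gamma$ is ad-finite in $H'$, because
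$$h\cdot(a\gamma)=h_1\,a\,\gamma(S(h_2))\,\gamma\qquad(h\in H)$$
and $\Gamma$ acts locally finitely. So $H'$ satisfies the hypotheses of Section~\ref{prelim}, and is noetherian by \S\ref{hilbert}. As $H'$ is free over $H$ on each side, $H$ is noetherian.

\medskip
\noindent$(1)\Rightarrow(3)$. A polycyclic-by-finite group of polynomial growth is nilpotent-by-finite, by Wolf's theorem.

\medskip
\noindent$(3)\Rightarrow(1)$ and $(2)$. Theorem~\ref{untw} applies to $H'$. This gives $(1)$ at once. For $(2)$ we use two theorems of Lorenz on an affine algebraic group $\mathbb G$ acting rationally on an algebra. Write $P\!:\!\mathbb G$ for the intersection of the translates of $P$. A $\mathbb G$-prime ideal is \emph{$\mathbb G$-rational} if the $\mathbb G$-invariants in the extended centroid of the factor ring are scalars.
\begin{itemize}
\item[(a)] The map $P\mapsto P\!:\!\mathbb G$ sends the rational primes onto the $\mathbb G$-rational ideals \cite[Theorem~1]{L1}.
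\item[(b)] A rational prime $P$ is locally closed if and only if $P\!:\!\mathbb G$ is locally closed among the $\mathbb G$-prime ideals \cite[Theorem~1]{L2}.
\end{itemize}
Let $\mathbb T$ be the Zariski closure of the image of $\Gamma$ in $GL(U)$, where $U$ is a finite dimensional $\Gamma$-stable subspace generating $H$. Then $\mathbb T$ acts rationally on $H$. The torus $\mathbb S=\Hom(\Gamma,k^\times)$ acts rationally on $H'$ through the $\Gamma$-grading.

The map $I\mapsto IH'$ is an isomorphism from the lattice of $\mathbb T$-stable ideals of $H$ to the lattice of $\mathbb S$-stable ideals of $H'$, and it preserves products. An $\mathbb S$-invariant element of the extended centroid of $H'/IH'$ is a bimodule map of degree zero defined on a graded ideal. It is determined by its restriction to degree zero. That restriction commutes with $\Gamma$, and hence with $\mathbb T$. So $IH'$ is $\mathbb S$-rational whenever $I$ is $\mathbb T$-rational.

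Now let $P$ be a rational prime of $H$, and put $I=P\!:\!\mathbb T$. By (a), $IH'=P'\!:\!\mathbb S$ for a rational prime $P'$ of $H'$, and $P'$ is locally closed by Theorem~\ref{untw}. By (b), $IH'$ is locally closed among the $\mathbb S$-primes. So $I$ is locally closed among the $\mathbb T$-primes, and a second use of (b) shows that $P$ is locally closed.

\medskip
\noindent$(2)\Rightarrow(3)$. Let $H^f$ be the sum of the finite dimensional subspaces of $H$ that are stable under conjugation by $G$. This is a subbialgebra. Its grouplikes form the subgroup $G^f$ of elements with finitely many conjugates. Since $\Gamma$ fixes $G$, all $\gamma$-finite elements lie in $H^f$, so $H=\sum_gH^fg$.

For $g$ in distinct cosets of $G^f$, the subcoalgebras $H^fg$ have no grouplike in common, so their sum is direct. Hence $hg\mapsto\varepsilon(h)gG^f$ is an algebra homomorphism from $H$ onto $k[G/G^f]$. This group algebra inherits the equivalence, so $G/G^f$ is nilpotent-by-finite by \cite[Theorem~1.2]{BBS}. As $G^f$ is finitely generated, its centraliser has finite index in $G$. Therefore $G$ is nilpotent-by-finite.\qed

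\section{Hopf algebras of adjoint-finite type}\label{examples}

\subsection{Nichols algebras of diagonal type}
Let $\mathbf q$ be a bicharacter of $\ZZ^I$, with $I$ finite. Write
$$q(\xi)=\mathbf q(\xi,\xi),\qquad \tq(\xi,\xi')=\mathbf q(\xi,\xi')\,\mathbf q(\xi',\xi).$$
Each basis $E$ of $\ZZ^I$ determines a Nichols algebra with braiding matrix $(\mathbf q(\beta,\beta'))_{\beta,\beta'\in E}$. It has a restricted PBW basis with homogeneous generators. Their degrees form the multiset $\Delta_+(E)\subseteq\NN E$ of \emph{positive roots}, which depends only on the values of $q$ and $\tq$.

The \emph{reflection} of $E$ at $\beta\in E$ is defined if, for each other $\beta'\in E$, there is a least $m=m(\beta')\in\NN$ with
$$\big(1+q(\beta)+\dots+q(\beta)^m\big)\big(1-q(\beta)^m\,\tq(\beta,\beta')\big)=0 .$$
It is then the basis $E'=\{-\beta\}\cup\{\beta'+m(\beta')\beta\}$. We need two results.
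\begin{itemize}
\item[(N1)] If the reflection at $\beta$ is defined, then $\Delta_+(E')$ is obtained from $\Delta_+(E)$ by replacing $\beta$ with $-\beta$ \cite[Proposition~1]{He}.
\item[(N2)] If the Nichols algebra has finite GK dimension, then $\Delta_+(E)$ is finite, and all successive reflections are defined \cite{AG}.
\end{itemize}
Assume that (N2) applies to the standard basis $E_0=\{\alpha_i\}$. Reflect repeatedly at an element of the current basis that lies in $\NN^I$. By (N1), this gives bases $E_0,\dots,E_t$ with $E_t\subseteq-\NN^I$. The elements at which we reflect are exactly the members of $\Delta_+(E_0)$. In particular, $\Delta_+(E_0)$ is unchanged when $q$ and $\tq$ are inverted.

Call a root $\beta$ \emph{generic} if $q(\beta)$ is not a root of unity. For a basis $E$ obtained by reflections, let $\sigma_E$ be the sum of the generic members of $\Delta_+(E)$. Put $\sigma=\sigma_{E_0}$.

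Suppose that $\beta\in E$ is generic. Define a linear form by $\langle\beta\rangle=2$ and $\langle\beta'\rangle=-m(\beta')$, so that $\tq(\beta,\xi)=q(\beta)^{\langle\xi\rangle}$ for all $\xi$. The map $s(\xi)=\xi-\langle\xi\rangle\beta$ preserves $q$ and $\tq$, and carries $E$ to $E'$. So it carries $\Delta_+(E)$ to $\Delta_+(E')$. By (N1),
\begin{equation}\label{sigma}
s(\sigma_E)=\sigma_{E'}=\sigma_E-2\beta,\qquad\langle\sigma_E\rangle=2,\qquad\tq(\beta,\sigma_E)=q(\beta)^2 .
\end{equation}

Now let $G$ be an abelian group, with elements $g_i$ and characters $\chi_i$ such that $\chi_j(g_i)=q_{ij}:=\mathbf q(\alpha_i,\alpha_j)$. Let $V$ be the corresponding Yetter-Drinfeld module, with basis $\{x_i\}$. In $\cB(V)\#kG$ we have
\begin{equation}\label{gens}
\Delta(x_i)=x_i\otimes1+g_i\otimes x_i,\qquad gx_ig^{-1}=\chi_i(g)x_i .
\end{equation}

\begin{lemma}\label{dominant}
Suppose that $\GKdim\cB(V)<\infty$, and fix $\nu\in\ZZ^I$. For all sufficiently large integers $d$ the following holds. If $\mu=d\sigma+\nu$, and $\gamma\in G$ satisfies $\chi_i(\gamma)=\tq(\mu,\alpha_i)^{-1}$ for all $i$, then $\gamma$ is ad-finite in $\cB(V)\#kG$.
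\end{lemma}

\begin{proof}
Adjoin to $V$ a vector $x_0$ of degree $\gamma$ on which $G$ acts trivially. The bicharacter extends to $\ZZ^I\oplus\ZZ\alpha_0$, with $\tq(\alpha_0,\xi)=\tq(\mu,\xi)^{-1}$ for $\xi\in\ZZ^I$.

We claim that the reflections leading from $E_0$ to $E_t$ are also defined in the larger lattice. More precisely, they give bases $E_j\cup\{\alpha_0+\eta_j\}$ with $\eta_j\in\ZZ^I$, such that $\mu-\eta_j-d\sigma_{E_j}$ is bounded independently of $d$. This holds for $j=0$, with $\eta_0=0$. Suppose that it holds for $j$, and that the next reflection is at $\beta$. Note that $\tq(\beta,\alpha_0+\eta_j)=\tq(\beta,\mu-\eta_j)^{-1}$. There are three cases.
\begin{itemize}
\item If $q(\beta)\ne1$ is a root of unity, then $m(\alpha_0+\eta_j)$ exists and is less than the order of $q(\beta)$.
\item If $q(\beta)=1$, then $\tq(\beta,-)$ is trivial on $\ZZ^I$, since the reflection of $E_j$ is defined and $k$ has characteristic $0$. So $m(\alpha_0+\eta_j)=0$.
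\item If $\beta$ is generic, then $\langle\mu-\eta_j\rangle=2d+O(1)$ by \eqref{sigma}. For large $d$ this is nonnegative, and so it equals $m(\alpha_0+\eta_j)$. Then $\mu-\eta_{j+1}=s(\mu-\eta_j)$.
\end{itemize}
In the first two cases $\sigma_{E_{j+1}}=\sigma_{E_j}$, and in the third $\sigma_{E_{j+1}}=s(\sigma_{E_j})$. The claim follows.

By (N1), the positive roots of $\cB(V\oplus kx_0)$ in which $\alpha_0$ has coefficient one remain positive at every stage. They therefore lie in the finite set $(\alpha_0+\NN^I)\cap(\alpha_0+\eta_t-\NN^I)$, and each has finite multiplicity.

Let $C$ be the algebra of coinvariants for the projection $\cB(V\oplus kx_0)\to\cB(V)$, so that $\cB(V\oplus kx_0)\cong C\otimes\cB(V)$. Comparing Hilbert series, the part of $C$ of degree one in $x_0$ has dimension equal to the number of the above roots. This part contains $h\cdot x_0$ for all $h\in\cB(V)\#kG$, so these elements span a finite dimensional space. Let $p$ be the functional on $\cB(V\oplus kx_0)\#kG$ that takes the coefficient of $x_0$. Then $p(h\cdot x_0)=\varepsilon(h)$, so \eqref{YD} gives $(\mathrm{id}\otimes p)\Delta(h\cdot x_0)=h\cdot\gamma$. Hence $\gamma$ is ad-finite.
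\end{proof}

\subsection{Quantum groups and doubles}
Let $G$ be finitely generated abelian, and let $V=V_1\oplus\dots\oplus V_r$ correspond to a partition $I=I_1\sqcup\dots\sqcup I_r$. Assume that each $\cB(V_a)$ has finite GK dimension, and that $q_{ij}q_{ji}=1$ when $i$ and $j$ lie in different parts.

Let $U$ be the Hopf algebra generated by $G$ and the $x_i$, subject to \eqref{gens}, the defining relations of each $\cB(V_a)$, and
\begin{equation}\label{link}
x_ix_j-q_{ij}x_jx_i=\lambda_{ij}(1-g_ig_j)\qquad(i\in I_a,\ j\in I_b,\ a<b).
\end{equation}
Here $\lambda_{ij}\in k$ is zero unless $\chi_i\chi_j=\varepsilon$. We call $U$ a \emph{Drinfeld double} of $\cB(V_1)$ if $r=2$ and there is a bijection $i\mapsto i'$ from $I_1$ to $I_2$ with $\chi_{i'}=\chi_i^{-1}$ and $\lambda_{ij'}=\delta_{ij}$.

\begin{proposition}\label{U}
Suppose that $r=1$, or that $U$ is a Drinfeld double, or that $V$ is generic. Then $U$ is of adjoint-finite type. So is each Hopf subalgebra generated by $G$ and a subset of the $x_i$.
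\end{proposition}

\begin{proof}
For each $a$, choose $\mu_a=d\sigma_a+\nu_a\in\ZZ^{I_a}$ as in Lemma~\ref{dominant}, and put $\phi_i=\tq(\mu_a,\alpha_i)^{-1}$ for $i\in I_a$. Suppose that
\begin{equation}\label{compat}
\phi_i\phi_j=1\quad\text{whenever}\quad\lambda_{ij}\ne0 .
\end{equation}
Then $x_i\mapsto\phi_ix_i$ defines a diagonalisable Hopf automorphism $\gamma$ of $U$ fixing $G$. We claim that $\gamma$ is ad-finite in $U'=U\rtimes\langle\gamma\rangle$.

Let $H_a$ be the Hopf subalgebra of $U'$ generated by $G$, $\gamma$ and $V_a$, and let $F_a$ be the locally finite part of $U'$ under the adjoint action of $H_a$. By Lemma~\ref{dominant}, $\gamma\in F_a$. For $j\notin I_a$, the relations \eqref{link} give $H_ax_j\subseteq x_jH_a+H_a$, so $x_j\cdot F_a\subseteq F_a$. Thus $\bigcap_aF_a$ is ad-stable. Since $U'=H_1H_2\cdots H_r$, it consists of ad-finite elements. This proves the claim.

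Now $x_i\cdot\gamma=(1-\phi_i)x_i\gamma$, so $x_i$ is $\gamma$-finite whenever $\phi_i\ne1$. It remains to choose the $\mu_a$.

If $V$ is generic, take $\nu_a=0$ and the same $d$ for all $a$. Then $\phi_i=q_{ii}^{-2d}\ne1$ by \eqref{sigma}. If $\lambda_{ij}\ne0$, then $q_{ii}q_{ij}=q_{ji}q_{jj}=q_{ij}q_{ji}=1$. Hence $q_{ii}q_{jj}=1$, and \eqref{compat} holds.

If $U$ is a double, then $q_{i'j'}=q_{ji}^{-1}$, so the bijection $i\mapsto i'$ carries $\sigma_1$ to $\sigma_2$. We take $\mu_2$ to be the image of $\mu_1$, and then \eqref{compat} holds. If $r=1$ there is no condition. In both cases, let $i\in I_1$. If $\tq(-,\alpha_i)$ is nontrivial on $\ZZ^{I_1}$, then $\phi_i\ne1$ for one of the choices $\nu_1=0$ or $\nu_1=\alpha_j$, with $j\in I_1$. Otherwise $x_j\cdot x_i=0$ for all $j\in I_1$. In the double we then also have $x_{j'}\cdot x_i\in k(1-g_ig_{i'})$, and $g_ig_{i'}$ is central. So in this case $x_i$ is ad-finite. The same reasoning applies to $x_{i'}$.

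Take $\Gamma$ to be generated by the finitely many automorphisms used. The Hopf subalgebras in the statement are $\Gamma$-stable, and $\gamma$-finite elements remain $\gamma$-finite in them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}(i),(ii)]
Part (ii) is contained in Proposition~\ref{U}. By \cite[Theorem~1.1]{AA}, which extends \cite[Theorem~5.2]{AS}, a Hopf algebra as in (i) is isomorphic to the algebra attached in \cite{AS} to a generic datum of finite Cartan type. This is an algebra $U$ as above with $V$ generic. The $I_a$ are the connected components of the Dynkin diagram, and each $\cB(V_a)$ is defined by the quantum Serre relations. So Proposition~\ref{U} applies again. In all these cases the group is abelian, and Theorem~\ref{main1} gives the equivalence.
\end{proof}

\subsection{The double of the Jordan plane}
We use the generators $x,y,g^{\pm1},u,v,\zeta$ and the relations of \cite[\S2.1]{BS}, with $\Delta(y)=y\otimes1+g\otimes y$ and $\Delta(v)=v\otimes1+1\otimes v+\zeta\otimes u$. Thus
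$$y\cdot a=ya-gag^{-1}y,\qquad v\cdot a=[v,a]-[\zeta,a]u .$$
Recall from \cite[Theorem~2.2]{BS} that $C=k[x,u,g^{\pm1}]$ is a commutative normal Hopf subalgebra with $\cD/\cD C^+\cong U(\mathfrak{sl}_2)$. The elements $y$ and $v$ map to root vectors, and $\zeta$ maps to a Cartan element.

\begin{proof}[Proof of Theorem~\ref{main2}(iii)]
The adjoint action on $C$ factors through $U(\mathfrak{sl}_2)$. The vector $g^{-1}$ has weight zero, with $y\cdot g^{-1}=xg^{-1}$ and $v\cdot g^{-1}=-ug^{-1}$. It is killed by $y^3$ and $v^3$, so it generates a finite dimensional module $M$.

Next put $w=\zeta g^{-1}$. Repeated application of $y$ and of $v$ gives, respectively,
\begin{align*}
w&\mapsto(\zeta x-y)g^{-1}\mapsto(\tfrac12\zeta x^2-xy)g^{-1}\mapsto0,\\
w&\mapsto(v-\zeta u)g^{-1}\mapsto(\tfrac12\zeta u^2-vu)g^{-1}\mapsto0 .
\end{align*}
Moreover $\zeta\cdot w=0$ and $g\cdot w=w$, while $x\cdot w=-xg^{-1}$ and $u\cdot w=ug^{-1}$ lie in $M$. So, modulo $M$, the element $w$ generates a finite dimensional $\mathfrak{sl}_2$-module, and $w$ is ad-finite.

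The ad-finite elements $xg^{-1}$, $ug^{-1}$, $w$, $y\cdot w$ and $v\cdot w$ generate $\cD$ together with $g^{\pm1}$. Now apply Theorem~\ref{main1}.
\end{proof}

The examples above suggest the following question. By Theorem~\ref{main1}, a positive answer would settle the implication $(1)\Rightarrow(2)$ of Conjecture~\ref{conj} for domains.

\begin{question}\label{question}
Is every affine noetherian pointed Hopf domain of finite GK dimension of adjoint-finite type?
\end{question}

\begin{thebibliography}{KLNY}

\bibitem[AA]{AA} N. Andruskiewitsch and I. Angiono, \emph{On Nichols algebras with generic braiding}, in Modules and Comodules, Birkh\"auser, 2008, 47--64.

\bibitem[AHV]{AHV} N. Andruskiewitsch, I. Heckenberger and L. Vendramin, \emph{On Noetherian pointed Hopf algebras}, arXiv:2608.15856.

\bibitem[AS]{AS} N. Andruskiewitsch and H.-J. Schneider, \emph{A characterization of quantum groups}, J. Reine Angew. Math. 577 (2004), 81--104.

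\bibitem[AG]{AG} I. Angiono and A. Garc\'ia Iglesias, \emph{Finite GK-dimensional Nichols algebras of diagonal type and finite root systems}, arXiv:2212.08169.

\bibitem[ATV]{ATV} M. Artin, J. Tate and M. Van den Bergh, \emph{Some algebras associated to automorphisms of elliptic curves}, in The Grothendieck Festschrift I, Birkh\"auser, 1990, 33--85.

\bibitem[AZ]{AZ} M. Artin and J. J. Zhang, \emph{Noncommutative projective schemes}, Adv. Math. 109 (1994), 228--287.

\bibitem[BBS]{BBS} J. P. Bell, K. A. Brown and J. T. Stafford, \emph{Pointed Hopf algebras, the Dixmier-Moeglin equivalence and noetherian group algebras}, arXiv:2507.23730.

\bibitem[BSM]{BSM} J. Bell, O. Le\'on S\'anchez and R. Moosa, \emph{D-groups and the Dixmier-Moeglin equivalence}, Algebra Number Theory 12 (2018), 343--378.

\bibitem[BL]{BL} J. P. Bell and W. H. Leung, \emph{The Dixmier-Moeglin equivalence for cocommutative Hopf algebras of finite Gelfand-Kirillov dimension}, Algebr. Represent. Theory 17 (2014), 1843--1852.

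\bibitem[BGi]{BGi} K. A. Brown and P. Gilmartin, \emph{Hopf algebras under finiteness conditions}, arXiv:1405.4105.

\bibitem[BG]{BG} K. A. Brown and K. R. Goodearl, \emph{Lectures on Algebraic Quantum Groups}, Birkh\"auser, 2002.

\bibitem[BS]{BS} K. A. Brown and J. T. Stafford, \emph{The prime spectrum of the Drinfeld double of the Jordan plane}, arXiv:2301.04428.

\bibitem[ES]{ES} P. Etingof and T. Schedler, \emph{Poisson traces and D-modules on Poisson varieties}, with an appendix by I. Losev, Geom. Funct. Anal. 20 (2010), 958--987.

\bibitem[He]{He} I. Heckenberger, \emph{The Weyl groupoid of a Nichols algebra of diagonal type}, Invent. Math. 164 (2006), 175--188.

\bibitem[HK]{HK} R. Hotta and M. Kashiwara, \emph{The invariant holonomic system on a semisimple Lie algebra}, Invent. Math. 75 (1984), 327--358.

\bibitem[JL]{JL} A. Joseph and G. Letzter, \emph{Local finiteness of the adjoint action for quantized enveloping algebras}, J. Algebra 153 (1992), 289--318.

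\bibitem[KLNY]{KLNY} S. Kolb, M. Lorenz, B. Nguyen and R. Yammine, \emph{On the adjoint representation of a Hopf algebra}, arXiv:1905.03020.

\bibitem[L1]{L1} M. Lorenz, \emph{Group actions and rational ideals}, Algebra Number Theory 2 (2008), 467--499.

\bibitem[L2]{L2} M. Lorenz, \emph{Algebraic group actions on noncommutative spectra}, Transform. Groups 14 (2009), 649--675.

\bibitem[MR]{MR} J. C. McConnell and J. C. Robson, \emph{Noncommutative Noetherian Rings}, revised edition, Amer. Math. Soc., 2001.

\bibitem[Mo]{Moe} C. Moeglin, \emph{Id\'eaux primitifs des alg\`ebres enveloppantes}, J. Math. Pures Appl. 59 (1980), 265--336.

\bibitem[VdB]{VdB} M. Van den Bergh, \emph{Existence theorems for dualizing complexes over non-commutative graded and filtered rings}, J. Algebra 195 (1997), 662--679.

\bibitem[YZ]{YZ} A. Yekutieli and J. J. Zhang, \emph{Rings with Auslander dualizing complexes}, J. Algebra 213 (1999), 1--51.

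\bibitem[Za]{Za} A. E. Zalesskii, \emph{Irreducible representations of finitely generated nilpotent torsion-free groups}, Math. Notes 9 (1971), 117--123.

\end{thebibliography}
\end{document}
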